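\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,framed,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\Fopt}{F_{\mathrm{opt}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf Feature Selection for $k$-means Clustering\\ with as Few as $k-1$ Features}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A feature selection method for $k$-means keeps $r$ rescaled input features and runs a $\gamma$-approximation algorithm on them. Boutsidis, Zouzias, Mahoney and Drineas obtained ratio $1+(2+\varepsilon)\gamma$ with $O(k\log(k)/\varepsilon^2)$ features. Later work obtained $(1+\varepsilon)\gamma$ with $O(k/\varepsilon^2)$ features, and $O(k^2\gamma)$ with $k+1$ features.

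We give a polynomial-time method that, for every $\varepsilon>0$, selects $k-1+\lfloor O(k/\varepsilon)\rfloor$ features and has ratio $1+(1+\varepsilon)\gamma$ for all $\gamma$. Both ends of this trade-off are optimal. With $k-1$ features the ratio is $O(k\gamma)$, which cannot be improved, and with $k-2$ features no finite ratio is possible. For $\varepsilon\le1/3$, the guarantee requires $\Omega(k/\varepsilon)$ features. We also show that, for $\gamma\ge3$ and $1/k\le\varepsilon\le1$, the number of features needed for ratio $(1+\varepsilon)\gamma$ is $\Theta(k/\varepsilon+k/(\gamma\varepsilon^2))$.
\end{abstract}

\section{Introduction}

The $k$-means problem asks for a partition of $m$ points of $\R^n$ into $k$ clusters with the least total squared distance to the cluster centroids. When $n$ is large, one would like to cluster using only a few of the original coordinates, or \emph{features}. Unlike linear combinations, these keep their meaning.

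We use the model of Boutsidis, Zouzias, Mahoney and Drineas~\cite{BZMD}. One selects and rescales at most $r$ features, computes any $\gamma$-approximate clustering of the reduced data, and evaluates that partition on the original data. We ask how the resulting approximation ratio depends on $k$, $r$ and $\gamma$. Table~\ref{tab} lists the answers.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Reference}&\textbf{Features}&\textbf{Ratio}&\textbf{Shown optimal for}\\ \hline
\cite{BZMD}&$O(k\log(k)/\varepsilon^2)$&$1+(2+\varepsilon)\gamma$&\\
\cite{BM}&$k+s$, $1\le s\le k$&$O(\gamma k^2/s^2)$&\\
\cite{CEMMP}&$O(k/\varepsilon^2)$&$(1+\varepsilon)\gamma$&\\ \hline
Theorem~\ref{thm:few}&$k-1$&$O(\gamma k)$&all $\gamma\ge1$\\
Theorem~\ref{thm:few}&$k+s$, $1\le s\le k$&$O(\gamma k/s)$&$s=O(1)$\\
Theorem~\ref{thm:many}&$O(k/\varepsilon)$&$1+(1+\varepsilon)\gamma$ for all $\gamma$&$\varepsilon\le1/3$\\
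Theorem~\ref{thm:many}&$O(k/\varepsilon+k/(\gamma\varepsilon^2))$&$(1+\varepsilon)\gamma$&$\gamma\ge3$, $\varepsilon\ge1/k$\\ \hline
\end{tabular}
\caption{Feature selection for $k$-means, with $0<\varepsilon\le1$. Optimality is up to constant factors and is proved in Theorem~\ref{thm:lower}.}
\label{tab}
\end{table}

\subsection{Prior Work}

The main theorem of~\cite{BZMD} samples $O(k\log(k)/\varepsilon^2)$ features and achieves ratio $1+(2+\varepsilon)\gamma$ with probability $0.2$. To our knowledge, the strongest later results are the following two.

Cohen, Elder, Musco, Musco and Persu~\cite{CEMMP} select $O(k/\varepsilon^2)$ features that preserve the cost of every rank-$k$ projection. This gives ratio $\gamma+O(\gamma\sqrt{k/r})$ once $r$ is a large multiple of $k$.

Boutsidis and Magdon-Ismail~\cite[Theorem 2]{BM} allow any $r>k$ and lose a factor $1+4\gamma/(1-\sqrt{k/r})^2$ against a given clustering. Starting from a constant-factor clustering, this gives ratio $O(\gamma k^2/s^2)$ for $r=k+s\le 2k$. We know of no earlier guarantee for $r\le k$.

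Both results use spectral sparsification~\cite{BSS,BDM}, which controls every direction of a subspace.

\subsection{Summary of Contributions}

Throughout, $k\ge2$, and $C$ denotes an absolute constant that may change from line to line. Running times count real arithmetic operations and eigendecompositions.

\begin{theorem}\label{thm:main}
Let $r\ge k-1$ and $\delta=k/(r-k+2)$. A randomized algorithm selects and rescales at most $r$ features in expected polynomial time, so that the following holds with probability at least $0.99$. For every $\gamma\ge1$, every $\gamma$-approximate clustering of the selected features has, on the original data, approximation ratio at most
\[
\gamma+C\sqrt{\delta\gamma}+C\delta\gamma .
\]
\end{theorem}

Since $C\sqrt{\delta\gamma}\le1+C^2\delta\gamma/4$, the ratio is at most $1+(1+C'\delta)\gamma$. Hence
\[
r=k-1+\lfloor C'k/\varepsilon\rfloor\quad\text{features give ratio}\quad 1+(1+\varepsilon)\gamma
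\qquad\text{for every }\varepsilon>0.
\]
This improves the number of features, the ratio and the success probability in~\cite{BZMD}. It replaces the factor $k^2/s^2$ of~\cite{BM} by $k/s$ and extends it to the smallest possible number of features. It also replaces the error $\gamma\sqrt{k/r}$ of~\cite{CEMMP} by $\sqrt{\gamma k/r}+\gamma k/r$. These two errors have the same order for bounded $\gamma$, and the new one is smaller as $\gamma$ and $r/k$ grow.

Theorem~\ref{thm:lower} gives the matching lower bounds in Table~\ref{tab}. One range is not settled. For $r=k+s$ with $1\ll s\ll k$, we place the best ratio only between $\Omega(\gamma k/s^2)$ and $O(\gamma k/s)$. Our algorithms are also slower than that of~\cite{BZMD}, and the constants are large.

\section{Linear Algebraic Formulation and Approach}

\subsection{Linear Algebraic Formulation of $k$-means}

The points are the rows of $A\in\R^{m\times n}$. A clustering is given by its indicator matrix $X\in\R^{m\times k}$, whose columns are the normalized indicator vectors of the clusters. We write $Q=I-XX\T$, which is an orthogonal projection.

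We use $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the Frobenius norm. A selection of $r$ features is a vector $w\in\R^n_{\ge0}$ with at most $r$ nonzero entries; feature $j$ is multiplied by $\sqrt{w_j}$. Put $|y|_w^2=\sum_jw_jy_j^2$ and $\|M\|_w=\|M\diag(w)^{1/2}\|$. The costs before and after selection are
\[
F(X)=\|QA\|^2,\qquad F_w(X)=\|QA\|_w^2 .
\]
Let $\Fopt=F(X_{\mathrm{opt}})$ be the minimum of $F$. We call $X$ \emph{$\gamma$-approximate for $w$} if $F_w(X)\le\gamma\min F_w$.

\subsection{Approach}

We first compute a constant-factor clustering $X_0$ in polynomial time, for example by local search~\cite{KMN}. As in the analysis of random projections in~\cite{CEMMP}, we split the data into centers and residuals:
\begin{equation}\label{eq:split}
A=B+R,\qquad B=X_0X_0\T A,\qquad \|R\|^2\le C\Fopt .
\end{equation}
The matrix $B$ has at most $k$ distinct rows $x_1,x_2,\dots$, which we call the \emph{centers}. For every clustering and every $w$,
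\begin{equation}\label{eq:pairs}
\|QB\|_w^2=\sum_{\text{clusters }S}\frac1{2|S|}\sum_{i,i'\in S}|B_{(i)}-B_{(i')}|_w^2 ,
\end{equation}
where $B_{(i)}$ is the $i$th row. So for $B$ it is enough to control the differences of centers, instead of the whole subspace they span.

A union bound over these $k^2$ differences would cost logarithmic factors. Lemma~\ref{lem:dec} avoids this. After a subspace of dimension $O(k/t)$ is removed, only $k\cdot\mathrm{poly}(t)$ pairs of centers interact, and the other pairs can be treated one center at a time.

When $r$ is close to $k$, we use this to dominate the distances by a weighted maximum norm $\max_jv_j|y_j|$ whose weights are $O(1)$ on average. Rescaling by $v_j$ would cost $v_j^2$, which is too much. We therefore use one factor $v_j$ as a weight and the other as a priority in a volume maximization. When $r$ is much larger than $k$, we use the same lemma to discard features by partial colorings.

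\section{Preliminaries}

\paragraph{Basic Notation.}
We write $M^{(j)}$ for the $j$th column of $M$, $p\circ q$ for the entrywise product, and $P_H$ for the orthogonal projection onto a subspace $H$. A \emph{pair} $\{a,b\}$ consists of two distinct centers. Its length is $d_{ab}=|x_a-x_b|$ and its \emph{direction} is $y=(x_a-x_b)/d_{ab}$. The directions span a subspace $V$ of dimension $d\le k-1$.

\paragraph{Quoted Results.}
We use two known tools.

\begin{lemma}[Spectral--Frobenius sparsification~\cite{BDM}]\label{lem:bdm}
Let $V\subseteq\R^n$ have dimension $d$, let $R$ have $n$ columns, and let $r>d$. One can compute in polynomial time a $w\ge0$ with at most $r$ nonzero entries such that $\|R\|_w\le\|R\|$ and $|y|_w\ge(1-\sqrt{d/r})|y|$ for all $y\in V$.
\end{lemma}

\begin{lemma}[Partial coloring~\cite{LM}, {\cite[Theorem 1]{LRR}}]\label{lem:lm}
There is an absolute constant $c_1\in(0,1)$ with the following property. Let $g_l\in\R^n$ and $\xi_l\ge0$ satisfy $\sum_l\exp(-c_1\xi_l^2)\le c_1n$. One can compute in polynomial time a $\chi\in[-1,1]^n$ with at least $n/2$ entries in $\{-1,1\}$ such that $|\ip{\chi}{g_l}|\le\xi_l|g_l|$ for all $l$.
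\end{lemma}

\subsection{The Geometry of $k$ Centers}

\begin{lemma}\label{lem:dec}
For every integer $t\ge2$ one can compute a subspace $H\subseteq V$ with $\dim H\le2k/t$, a set $\mathcal E$ of at most $kt$ pairs, and vectors $u_a=\lambda_a\hat u_a$, with $\lambda_a\ge0$ and $\hat u_a\in V\cap H^\perp$, such that:
\begin{enumerate}
\item[(a)] $(I-P_H)(x_a-x_b)=u_a-u_b$ for every pair;
\item[(b)] $|\hat u_a|\le1$ for all $a$, and $\sum_a\hat u_a\hat u_a\T\preceq tI$;
\item[(c)] $\lambda_a,\lambda_b\le t\,d_{ab}$ for every pair outside $\mathcal E$.
\end{enumerate}
Properties (a)--(c) persist if $H$ is enlarged within $V$ and the $\hat u_a$ are projected onto the new $H^\perp$.
\end{lemma}

\begin{proof}
Root a minimum spanning tree of the centers. While at least $t$ vertices remain, mark a deepest vertex whose remaining subtree has at least $t$ vertices, and delete that subtree. At most $k/t$ vertices are marked. Removing them from the original tree leaves components with fewer than $t$ vertices each. Let $\mathcal E$ consist of the pairs inside one component.

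Let $o$ be a marked center, or any center if none is marked. Let $H'$ be the span of the differences of marked centers. Write $(I-P_{H'})(x_a-o)=\lambda_ap_a$, where $\lambda_a$ is the norm of this vector and $p_a=0$ if $\lambda_a=0$. The matrix $\sum_ap_ap_a\T$ has trace at most $k$. So its eigenvectors with eigenvalue above $t$ span a subspace $H''$ of dimension at most $k/t$. Put $H=H'+H''$ and $\hat u_a=(I-P_H)p_a$. This gives (a) and (b).

For a pair outside $\mathcal E$, the tree path from $a$ to $b$ meets a marked vertex within $t$ edges of either end. The tree is minimum, so every edge of this path has length at most $d_{ab}$. This gives (c). Further projection preserves all three properties.
\end{proof}

The next two lemmas are proved in the Appendix. The first dominates the distances between centers by a weighted maximum norm together with a small set of coordinates.

\begin{lemma}\label{lem:dom}
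There is an absolute constant $C_1$ with the following property. For every $\theta\ge1$ one can compute, in expected polynomial time, a vector $v\in[1,15\theta]^n$ and a set $G\subseteq[n]$ with
\[
\sum_jv_j\le C_1(n+k),\qquad |G|\le C_1(n+k)/\theta,
\]
such that every direction $y$ satisfies
\[
\max_jv_j|y_j|\ge1\qquad\text{or}\qquad\sum_{j\in G}y_j^2\ge\frac1{1024\,\theta}.
\]
\end{lemma}

The second removes a constant fraction of the features. For a clustering $X$, let $f(X)\in\R^n$ have entries $|QA^{(j)}|^2$, so that $F_w(X)=\ip{w}{f(X)}$.

\begin{lemma}\label{lem:step}
Let $A=B+R$, where $B$ has at most $k$ distinct rows. Suppose $\nu=k/n$ is below a sufficiently small absolute constant. One can sample in polynomial time a $\chi\in[-1,1]^n$ that always has at least $n/8$ entries equal to $-1$ and always satisfies:
\begin{enumerate}
\item[(i)] $|\ip{\chi}{y\circ y}|\le C\nu$ for every direction $y$;
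\item[(ii)] $\sum_j\chi_j|R^{(j)}|^2=0$;
\item[(iii)] $|\ip{\chi}{f(X)}|\le C\nu\|QB\|^2+C\sqrt\nu\,\|R\|\,(\|QB\|+\|R\|)$ for every $X$.
\end{enumerate}
In addition,
\begin{enumerate}
\item[(iv)] $\E|\ip{\chi}{f(X)}|\le C\nu(\|QB\|+\|R\|)^2$ for each fixed $X$.
\end{enumerate}
\end{lemma}

\section{Feature Selection with Volume Maximization}

Algorithm~1 is designed for $r$ close to $k$. Local search on a determinant is a standard tool for optimal design and volumetric spanners~\cite{MSTX,BMV}. Our version uses the numbers $v_j$ twice, inside the determinant and outside it.

\begin{framed}
\noindent\textbf{Algorithm 1.} Input: $A$, $k$ and $r\ge k-1$.
\begin{enumerate}
\item Compute the decomposition~\eqref{eq:split}. Apply Lemma~\ref{lem:bdm} to select $4k$ features, and multiply the weights by $4$.
\item If a rescaled feature has a residual column of squared norm $e$, replace it by $q=\max\{1,\lceil ke/\|R\|^2\rceil\}$ copies, each divided by $\sqrt q$. (Take $q=1$ if $R=0$.) In Steps 3--5, $n$ and $V$ refer to the new features.
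\item Apply Lemma~\ref{lem:dom} with $\theta=\max\{1,\,6C_1(n+k)/(r-k+2)\}$ to get $v$ and $G$.
\item Put $z_j=P_Ve_j$. For $S\subseteq[n]$ define an operator on $V$ and a potential by
\[
M_S=\sum_{j\in S}v_jz_jz_j\T,\qquad \Phi(S)=\det(M_S)\prod_{j\in S}\frac{v_j}{\theta}.
\]
Starting from $S=[n]$, add or delete one index whenever this more than doubles $\Phi$.
\item Put $w_j=15\theta v_j\one[j\in S]+1024\,\theta\,\one[j\in G]$. Return the induced weights on the original features.
\end{enumerate}
\end{framed}

\begin{theorem}\label{thm:few}
Let $r\ge k-1$ and $\delta=k/(r-k+2)$. Algorithm~1 runs in expected polynomial time and selects at most $r$ features. For every $\gamma\ge1$, every $X$ that is $\gamma$-approximate for its output satisfies
\[
F(X)\le C(1+\delta)\gamma\,\Fopt .
\]
\end{theorem}

Thus $k-1$ features give ratio $O(k\gamma)$. The guarantee always holds, and only the running time is random.

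\begin{proof}
If there is only one center, then $QB=0$ and every clustering costs at most $\|R\|^2$. So assume $d\ge1$.

Step 1 does not decrease any distance between centers, and it multiplies $\|R\|^2$ by at most $4$. Step 2 changes neither quantity. Afterwards $n\le8k$, and every residual column has squared norm at most $\|R\|^2/k$. In particular $\theta\le C(1+\delta)$.

We have $\Phi(S)\le15^n\det M_{[n]}$ and $\Phi([n])\ge\theta^{-n}\det M_{[n]}>0$. So Step 4 stops after at most $n\log_2(15\theta)$ moves, and the final $M=M_S$ is invertible.

Let $\ell_j=v_jz_j\T M^{-1}z_j$. Adding $j$ multiplies $\Phi$ by $(1+\ell_j)v_j/\theta$, and deleting $j$ multiplies it by $(1-\ell_j)\theta/v_j$. Therefore
\begin{equation}\label{eq:local}
v_j\ell_j\le2\theta\quad(j\notin S),\qquad\qquad 1-\ell_j\le2v_j/\theta\quad(j\in S).
\end{equation}

\emph{Number of features.} Since $\sum_{j\in S}\ell_j=d$, summing the second inequality gives $|S|\le d+2\sum_jv_j/\theta$. Hence
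\[
|S\cup G|\le k-1+\frac{3C_1(n+k)}{\theta}\le k-1+\frac{r-k+2}{2}<r+1 .
\]
Merging copies of a feature does not increase this number.

\emph{Distances.} Let $y$ be a direction. For $j\notin S$, Cauchy--Schwarz and~\eqref{eq:local} give
\[
v_j^2y_j^2=v_j^2\ip{z_j}{y}^2\le v_j\ell_j\;y\T My\le2\theta\,y\T My .
\]
For $j\in S$ we have $v_j^2y_j^2\le15\theta v_jy_j^2\le15\theta\,y\T My$. By Lemma~\ref{lem:dom},
\[
|y|_w^2=15\theta\,y\T My+1024\,\theta\sum_{j\in G}y_j^2\ge1 .
\]
Moreover, $\sum_jw_j\le(15\theta+1024)C_1(n+k)\le C\theta k$.

\emph{Cost.} Now let $w$ denote the weights on the original features. No distance between centers has decreased, so~\eqref{eq:pairs} gives $\|QB\|\le\|QB\|_w$. The bounds on the residual columns and on the total weight give $\|R\|_w^2\le C\theta\|R\|^2$. Finally, $F_w(X)\le\gamma F_w(X_0)=\gamma\|R\|_w^2$. By the triangle inequality,
\[
\sqrt{F(X)}\le\|QB\|_w+\|R\|\le\sqrt{F_w(X)}+\|R\|_w+\|R\|\le C\sqrt{\theta\gamma}\,\|R\| .
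\]
The theorem follows from~\eqref{eq:split}.
\end{proof}

\section{Feature Selection with Partial Colorings}

Sparsification by repeated partial coloring follows Reis and Rothvoss~\cite{RR}. For graph Laplacians it is known that a short list of vectors can be preserved with size proportional to $1/\varepsilon$ instead of $1/\varepsilon^2$, up to logarithmic factors~\cite{CGP}. Lau, Wang and Zhou~\cite{LWZ} prove such bounds by discrepancy methods. Lemma~\ref{lem:step}(i) uses the same phenomenon.

\begin{framed}
\noindent\textbf{Algorithm 2.} Input: $A$, $k$ and $r\ge C_0k$, for a large absolute constant $C_0$.
\begin{enumerate}
\item Compute the decomposition~\eqref{eq:split} and set $w=\one$.
\item While $w$ has more than $r$ nonzero entries, apply Lemma~\ref{lem:step} to the surviving columns of $A,B,R$, rescaled by $\sqrt{w_j}$, and set $w_j\leftarrow w_j(1+\chi_j)$.
\item Return $w$.
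\end{enumerate}
\end{framed}

\begin{theorem}\label{thm:many}
Let $r\ge C_0k$. Algorithm~2 runs in polynomial time and selects at most $r$ features. With probability at least $0.99$, for every $\gamma\ge1$, every $X$ that is $\gamma$-approximate for its output satisfies
\[
F(X)\le\Big(\gamma+C\sqrt{\gamma k/r}+C\gamma k/r\Big)\Fopt .
\]
\end{theorem}

The gain over $\gamma\sqrt{k/r}$ has two sources. Clusterings of large cost are preserved to a better relative accuracy than $\sqrt{k/r}$. So is the single clustering $X_{\mathrm{opt}}$, although the algorithm does not know it.

\begin{proof}
Put $\mu=k/r$. Each round removes at least one eighth of the surviving features. Summing over the rounds, $\sum\nu\le8\mu$ and $\sum\sqrt\nu\le16\sqrt\mu$.

By (ii), $\|R\|_w=\|R\|$ throughout. By (i) and~\eqref{eq:pairs}, $\|QB\|_w^2\le e^{C\mu}\|QB\|^2\le2\|QB\|^2$ throughout. Also $\|QB\|\le\sqrt{F(X)}+\|R\|\le C\sqrt{F(X)}$. Summing (iii) over the rounds therefore gives, for every $X$,
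\begin{equation}\label{eq:all}
|F_w(X)-F(X)|\le C\mu F(X)+C\sqrt{\mu F(X)\Fopt}.
\end{equation}
Summing (iv) gives $\E|F_w(X_{\mathrm{opt}})-\Fopt|\le C\mu\Fopt$. By Markov's inequality, with probability at least $0.99$ we have $F_w(X_{\mathrm{opt}})\le(1+C\mu)\Fopt$.

Assume this event, and let $X$ be $\gamma$-approximate for $w$. If $\Fopt=0$, then $F_w(X)=0$, and~\eqref{eq:all} forces $F(X)=0$. Otherwise $\varphi=F(X)/\Fopt\ge1$ satisfies
\[
\varphi\le\gamma(1+C\mu)+C\mu\varphi+C\sqrt{\mu\varphi}.
\]
For large $C_0$ this implies $\varphi\le3\gamma$. Substituting this bound on the right proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $r\ge C_0k$, use Theorem~\ref{thm:many} and $k/r\le\delta$. Otherwise $\delta\ge1/C_0$, and Theorem~\ref{thm:few} gives ratio $C\delta\gamma$.
\end{proof}

\section{Lower Bounds}

Let $\rho(k,r,\gamma)$ be the best ratio that can be guaranteed with unlimited computation:
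\[
\rho(k,r,\gamma)=\sup_A\ \inf_w\ \max\{F(X)/\Fopt:\ X\text{ is $\gamma$-approximate for }w\}.
\]
Here $w$ ranges over selections of at most $r$ features. We read $0/0$ as $1$, and a positive number divided by $0$ as $\infty$.

\begin{theorem}\label{thm:lower}
Let $p=k-1$ and $\gamma\ge1$.
\begin{enumerate}
\item[(a)] If $r\le k-2$, then $\rho=\infty$.
\item[(b)] If $k-1\le r\le2k-5$, then $\rho\ge\gamma k/\big(64(r-k+2)^2\big)$.
\item[(c)] If $p\le r\le p^2/288$, then $\rho\ge\gamma+\gamma p/(144r)$.
\item[(d)] If $r\ge p$ and $\gamma\ge3$, then $\rho\ge\gamma+\frac1{12}\sqrt{\gamma p/r}$.
\end{enumerate}
\end{theorem}

These bounds give the last column of Table~\ref{tab}. Part (b) shows that the ratio is $\Theta(k\gamma)$ for $k-1\le r\le k+O(1)$. For $\varepsilon\le1/3$ and $\gamma=1/\varepsilon$, the ratio $1+(1+\varepsilon)\gamma$ equals $\gamma+2$, so (d) forces $r\ge p/(576\varepsilon)$. For ratio $(1+\varepsilon)\gamma$ with $\gamma\ge3$, part (d) forces $r\ge p/(144\gamma\varepsilon^2)$. Part (c) forces $r\ge\min\{p/(144\varepsilon),p^2/288\}$, which is $\Omega(k/\varepsilon)$ when $\varepsilon\ge1/k$.

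\begin{proof}
Every clustering is optimal for $w=0$, so we may assume $w\ne0$ and normalize it.

\medskip\noindent
\emph{(a)} Take the $k+1$ points $0,0,e_1,\dots,e_{k-1}$ in $\R^{k-1}$, for which $\Fopt=0$. Some $w_j$ vanishes. Merging $e_j$ with a copy of $0$ is then optimal for $w$ and has positive cost.

\medskip\noindent
\emph{A reduction for (b) and (c).} Suppose that $p$ sites in $\R^n$ have pairwise squared distances at least $\Delta$. Suppose also that every selection $w$ with $\sum_jw_j=n$ leaves two sites at squared $w$-distance at most $\Delta/\alpha$. We claim that $\rho\ge\alpha\gamma$.

Add two points $x$ and $x+\sigma\one$ far from all the sites, where $\sigma^2n=\Delta/(\alpha\gamma)$. A clustering of these $k+1$ points merges one pair and costs half its squared length. So $\Fopt\le\sigma^2n/2$. The new pair has squared $w$-length $\sigma^2n$. If merging it is optimal for $w$, then merging the two contracted sites is $\gamma$-approximate. If not, merging some other pair is optimal. In both cases a $\gamma$-approximate clustering has cost at least $\Delta/2\ge\alpha\gamma\Fopt$.

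\medskip\noindent
\emph{(b)} Let $q=r-k+3\le k-2$. Divide $n=r+1=k-2+q$ coordinates into $q$ blocks whose sizes differ by at most one. Each size $L$ satisfies $L\ge2$ and $L\ge(k-1)/q$.

In a block of size $L$, the $L$ steps $e_j-\one_{\mathrm{block}}/L$ sum to zero. Their partial sums thus form a cycle of $L$ sites through the origin. All the cycles together have $1+n-q=p$ sites. Two sites that are $h$ steps apart on one cycle have squared distance $h(1-h/L)\ge1/2$. Different blocks are orthogonal, so we may take $\Delta=1/2$.

Some $w_j$ vanishes. The corresponding step has squared $w$-length at most $n/L^2$. Since $n\le2k$ and $q\le2(r-k+2)$, we may take
\[
\alpha=\frac{(k-1)^2}{4kq^2}\ge\frac{k}{64(r-k+2)^2}.
\]

\medskip\noindent
\emph{(c)} Index the $n=\binom p2$ features by the edges of the complete graph on $[p]$. Site $a$ is the indicator vector of the edges at $a$, so $\Delta=2(p-2)$. Put $\deg(a)=\sum_bw_{ab}$. The squared $w$-distance between sites $a$ and $b$ is $\deg(a)+\deg(b)-2w_{ab}$. Call its minimum $2D$, and put $g_a=\deg(a)-D$. Then
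\[
0\le2w_{ab}\le g_a+g_b .
\]
So at most one $g_a$ is negative, and it is at least $-D$. With $g^+=\sum_a\max(g_a,0)$ we obtain
\begin{equation}\label{eq:deg}
p(p-1)=\sum_a\deg(a)\ge(p-1)D+g^+ .
\end{equation}

Call a vertex a hub if it meets more than $8r/p$ selected edges. There are fewer than $p/4$ hubs. Let $W$ be the total weight of the edges between non-hubs. Then
\[
\frac{8r}{p}\,g^+\ \ge\ 2W\ \ge\sum_{\text{non-hubs}}\deg(a)-\sum_{\text{hubs}}\deg(a)\ \ge\ \frac p2D-D-g^+ .
\]
As $r\ge p\ge288$, this gives $g^+\ge Dp^2/(36r)$. By~\eqref{eq:deg}, $D\le p/(1+p/(36r))$. Hence we may take
\[
\alpha=\Big(1-\frac2p\Big)\Big(1+\frac p{36r}\Big)\ge1+\frac p{144r}.
\]

\medskip\noindent
\emph{(d)} Put
\[
h=\lceil p/2\rceil,\qquad\eta=\frac18\sqrt{\frac{p}{\gamma r}},\qquad\sigma^2=\frac{h}{2p(\gamma-1)(1+\eta)}\in\Big[\frac1{8\gamma},\frac14\Big].
\]
Use $p$ blocks of $N$ coordinates each. The $k$ sites are the origin and the indicator vectors of the blocks. The data consist of $M$ copies of every site and, for each block, the $2^N$ \emph{light points} $\sigma\xi$, where $\xi$ is a sign vector supported on that block. Assigning all light points to the origin shows that $\Fopt\le F_0:=p2^N\sigma^2N$.

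Fix $\rho'<\gamma+\eta(\gamma-1)$. We choose $N$ large and then let $M\to\infty$. Normalize $\sum_jw_j=p$; the $o(1)$ terms below are uniform in $w$. Let $W_i$ be the weight of block $i$ and $r_i$ its number of selected features.

If a $w$-optimal clustering has $F>\rho'F_0$, we are done. Otherwise every site is within $\sqrt{k\rho'F_0/M}$ of a centroid of that clustering, because some cluster holds at least $M/k$ of its copies. For large $M$ this accounts for all $k$ centroids. Since $\sigma\le1/2$, the origin is a $w$-nearest site to every light point. Hence
\[
\min F_w\ge p2^N\sigma^2-o(1).
\]

Define $\pi_i=W_i-2\sigma\E|\ip{w}{\xi}|\in[0,W_i]$, where $\xi$ is a uniform sign vector on block $i$. Khintchine's inequality and Cauchy--Schwarz give $\E|\ip{w}{\xi}|\ge W_i/\sqrt{3r_i}$ when $r_i>0$. At least $h$ blocks have $r_i\le2r/p$. For these blocks $W_i\ge(1+\kappa)\pi_i$, where $\kappa=2\sigma\sqrt{p/(6r)}>2\eta$. If $\bar\pi$ is the mean of the $h$ smallest $\pi_i$, it follows that
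\[
p=\sum_iW_i\ge(p+\kappa h)\bar\pi,\qquad\text{so}\qquad\bar\pi\le\frac1{1+\kappa/2}.
\]

In each of the $h$ blocks with smallest $\pi_i$, choose from every pair $\pm\xi$ one member with $\ip{w}{\xi}\ge0$, and assign that light point to the site of the block. Assign all other light points to the origin. The resulting clustering $X$ satisfies
\[
F_w(X)\le p2^N\sigma^2+h2^{N-1}\bar\pi\le p2^N\sigma^2\Big(1+(\gamma-1)\frac{1+\eta}{1+\kappa/2}\Big).
\]
So $X$ is $\gamma$-approximate for large $M$. Its centroids tend to the sites, and $\E|\ip{\one}{\xi}|\le\sqrt N$. Therefore
\[
F(X)\ge F_0+h2^{N-1}(N-\sqrt N)-o(1)=F_0\Big(1+(\gamma-1)(1+\eta)(1-N^{-1/2})\Big)-o(1).
\]
This exceeds $\rho'F_0$ for large $N$ and $M$. Finally, $\eta(\gamma-1)\ge\frac1{12}\sqrt{\gamma p/r}$.
\end{proof}

\section{Conclusions}

A finite approximation ratio for $k$-means first becomes possible with $k-1$ features, and the best ratio there is $\Theta(k\gamma)$. The guarantee $1+(1+\varepsilon)\gamma$ for all $\gamma$ takes $\Theta(k/\varepsilon)$ features. Both upper bounds come from controlling the differences of the centers instead of their span.

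The main open question is the best ratio with $k+s$ features when $1\ll s\ll k$. In particular, we do not know whether $k+O(\sqrt k)$ features suffice for ratio $O(\gamma)$. By Theorem~\ref{thm:lower}(b), $k+o(\sqrt k)$ features do not.

\appendix
\section*{Appendix}

For a direction $y$, let $T_t(y)=\{j:y_j^2\ge1/t\}$. This set has at most $t$ elements. The following lemma replaces these sets, one for each pair, by a family whose size is linear in $k$.

\begin{lemma}\label{lem:test}
For every integer $t\ge1$ one can compute a set $J_t$ with $|J_t|\le16k/t$ and a family $\mathcal Z_t$ of at most $Ckt^{12}$ sets, each of size at most $t$, with the following property. For every direction $y$ there is a set $Z\subseteq T_{16t}(y)$ with $|Z|\ge|T_t(y)|/4$ such that $Z\subseteq J_t$ or $Z\in\mathcal Z_t$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:dec} with parameter $\tau=2t^2$, and put $\eta=t^{-1/2}$. Define
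\[
J_t=\{j:|P_He_j|>\eta/4\},\qquad N_a=\{j:|\hat u_a(j)|>\eta/(8\tau)\}.
\]
Then $|J_t|\le16t\dim H\le16k/t$. By property (b), $|N_a|\le64\tau^2t$, and each $j$ lies in at most $64\tau^3t$ of the sets $N_a$. So at most $Ckt^{12}$ pairs lie in $\mathcal E$ or have $N_a\cap N_b\ne\emptyset$. For each of these pairs, put $T_t(y)$ into $\mathcal Z_t$.

For each center $a$ and each $h\le\min\{t,n-|J_t|\}$, also put into $\mathcal Z_t$ the set $Z_{a,h}$ of the $h$ indices outside $J_t$ with the largest $|u_a(j)|$.

Consider any remaining pair. Its direction is $y=P_Hy+(u_a-u_b)/d_{ab}$. By property (c),
\[
|(P_Hy)_j|\le\frac\eta4\ \ (j\notin J_t),\qquad
\frac{|u_a(j)|}{d_{ab}}\le\frac\eta8\ \ (j\notin N_a),\qquad
\frac{|u_b(j)|}{d_{ab}}\le\frac\eta8\ \ (j\notin N_b).
\]
If at least half of $T_t(y)$ lies in $J_t$, take $Z=T_t(y)\cap J_t$.

Otherwise, since $N_a$ and $N_b$ are disjoint, we may assume by symmetry that $h\ge|T_t(y)|/4$ indices of $T_t(y)$ lie outside $J_t\cup N_b$. Each of them satisfies $|u_a(j)|/d_{ab}\ge5\eta/8$. Hence so does every $j\in Z_{a,h}$. Such a $j$ lies in $N_a$ and therefore not in $N_b$. This gives $|y_j|\ge5\eta/8-\eta/8-\eta/4=\eta/4$, so we can take $Z=Z_{a,h}$.
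\end{proof}

\subsection*{Proof of Lemma~\ref{lem:dom}}

Let $t$ range over $1,2,4,\dots$, and put $c_0=(4\sum_tt^{-0.1})^{-1}$. Call $t$ \emph{rich} for a direction $y$ if $|T_t(y)|\ge c_0t^{0.9}$. Only the $O(\log n)$ values with $c_0t^{0.9}\le n$ can be rich, and the construction uses only these.

Each nonzero $y_j^2$ lies in some interval $[1/t,2/t)$, so $1\le\sum_t2|T_t(y)|/t$. The values of $t$ that are not rich contribute at most $1/2$ to this sum. Thus
\begin{equation}\label{eq:rich}
\sum_{t\text{ rich}}|T_t(y)|/t\ge1/4 .
\end{equation}

Put $p_t=t^{-0.7}$ for $t\le\theta^2$ and $p_t=1/\theta$ for $t>\theta^2$. In both cases $p_t\ge t^{-0.7}$. Draw independent uniform $\omega_j\in[0,1]$, and let $S_t=\{j:\omega_j\le p_t\}$. Form $G_t$ from $S_t$ by adding $J_t$ and every $Z\in\mathcal Z_t$ with
\[
|Z|\ge c_0t^{0.9}/4\qquad\text{and}\qquad|Z\cap S_t|<p_t|Z|/2 .
\]
By the Chernoff bound,
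\[
\E|G_t\setminus S_t|\le16k/t+Ckt^{13}\exp(-c_0t^{0.2}/32)\le Ck/t .
\]
By Lemma~\ref{lem:test}, for every outcome and every $t$ that is rich for $y$,
\begin{equation}\label{eq:hit}
|G_t\cap T_{16t}(y)|\ge p_t|T_t(y)|/8>0 .
\end{equation}

Define
\[
v_j=1+\sum_{t\le\theta^2:\ j\in G_t}4\sqrt t,\qquad G=\bigcup_{t>\theta^2}G_t .
\]
The sum is geometric, so $v_j\le15\theta$. The sets $S_t$ with $t>\theta^2$ all coincide. Hence
\[
\E\sum_jv_j\le n+\sum_t4\sqrt t\,(nt^{-0.7}+Ck/t)\le C(n+k),\qquad
\E|G|\le n/\theta+Ck/\theta^2 .
\]
By Markov's inequality, both size bounds of the lemma hold with probability at least $1/2$ for a suitable $C_1$. We repeat until they do.

If some $t\le\theta^2$ is rich for $y$, then~\eqref{eq:hit} gives an index $j$ with $v_j\ge4\sqrt t$ and $|y_j|\ge1/(4\sqrt t)$. Otherwise every rich $t$ exceeds $\theta^2$. For each $j$ we have $\sum_{t:\,j\in T_{16t}(y)}1/t\le32y_j^2$. So~\eqref{eq:hit} and~\eqref{eq:rich} give
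\[
32\sum_{j\in G}y_j^2\ge\sum_{t\text{ rich}}\frac{|G_t\cap T_{16t}(y)|}{t}\ge\frac1{32\,\theta}.
\]
This is the second alternative of the lemma. \qed

\subsection*{Proof of Lemma~\ref{lem:step}}

Put $\eta=c_1/16$, and assume $\nu$ is small enough that $\eta n\ge1$. We use one elementary fact. A linear map of Hilbert--Schmidt norm $h$ has at most $q$ singular values above $h/\sqrt q$. So it has operator norm at most $h/\sqrt q$ on a subspace of codimension at most $q$.

\paragraph{A subspace of colorings.}
Let the columns of $U$ be an orthonormal basis of $V$. Let $\Gamma$ be the matrix obtained by stacking $U\T$ on top of $\sqrt k\,R/\|R\|$, where the second block is zero if $R=0$. Then $\|\Gamma\|^2\le2k$. So the set $J=\{j:|\Gamma^{(j)}|^2\le4\nu\}$ has at least $n/2$ elements. We work in the space $\R^J$ of vectors supported on $J$. Note that $|P_Ve_j|^2\le4\nu$ for $j\in J$.

Let $H_0=V$. For $i\ge1$, let $H_i$ be the sum of the subspaces that Lemma~\ref{lem:dec} gives for $t=2^i,2^{i+1},\dots$. These subspaces decrease with $i$, and $\dim H_i\le4k/2^i$. Moreover $H_i=0$ once $2^i>2k$, so only $O(\log k)$ levels $i$ matter. Write $P_i=P_{H_i}$. On $\R^J$ consider the linear maps
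\[
\mathcal G(\chi)=\Gamma\diag(\chi)\Gamma\T,\qquad\mathcal G_i(\chi)=P_i\diag(\chi)P_V .
\]
Their squared Hilbert--Schmidt norms are
\[
\sum_{j\in J}|\Gamma^{(j)}|^4\le8\nu^2n,\qquad
\sum_{j\in J}|P_ie_j|^2|P_Ve_j|^2\le16\nu^2n/2^i .
\]
Apply the elementary fact with $q=\eta n$ for $\mathcal G$ and $q=\eta n2^{-i/2}$ for $\mathcal G_i$, and impose the linear equation (ii). We obtain a subspace $\mathcal L\subseteq\R^J$ of codimension at most $6\eta n$ on which (ii) holds and
\begin{equation}\label{eq:op}
\|\mathcal G(\chi)\|\le C\nu|\chi|,\qquad
\|\mathcal G_i(\chi)\|\le\frac{\sigma_i}2|\chi|,\qquad
\text{where }\sigma_i=\frac{8\nu}{\sqrt\eta}\,2^{-i/4}.
\end{equation}
Let $\Pi$ be the orthogonal projection of $\R^n$ onto $\mathcal L$.

\paragraph{Splitting into levels.}
For $p,q\in V$ put $p^{[i]}=(I-P_i)p$ and
\[
\beta_i(p,q)=p^{[i+1]}\circ q^{[i+1]}-p^{[i]}\circ q^{[i]} .
\]
This map is symmetric and bilinear, and it depends only on $p^{[i+1]}$ and $q^{[i+1]}$. Telescoping gives $y\circ y=\sum_{i\ge0}\beta_i(y,y)$. We also have
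\[
\beta_i(p,q)=\big((P_i-P_{i+1})p\big)\circ q^{[i+1]}+p^{[i]}\circ\big((P_i-P_{i+1})q\big).
\]
Each product has one factor in $H_i$ and one in $V$. So~\eqref{eq:op} gives
\begin{equation}\label{eq:beta}
|\Pi\beta_i(p,q)|\le\sigma_i|p|\,|q| .
\end{equation}

Fix a level $i$. Take $\mathcal E,\lambda_a,\hat u_a$ from Lemma~\ref{lem:dec} for $t=2^{i+1}$, with $H$ enlarged to $H_{i+1}$. For $l\in\{i,i+1\}$, property (b) gives $\sum_a\hat u_a^{[l]}(j)^2\le t|P_Ve_j|^2$. Hence
\begin{equation}\label{eq:cross}
\sum_{a,b}|t^2\,\Pi\beta_i(\hat u_a,\hat u_b)|^2\le4t^6\sum_{j\in J}|P_Ve_j|^4\le16t^6\nu^2n\le nt^7\sigma_i^2 .
\end{equation}

Call a pair \emph{special} at level $i$ if it lies in $\mathcal E$, or $|\ip{\hat u_a}{\hat u_b}|>t^{-2}$, or $|t^2\,\Pi\beta_i(\hat u_a,\hat u_b)|>\sigma_i$. Property (b) gives $\sum_{a,b}\ip{\hat u_a}{\hat u_b}^2\le kt$. With~\eqref{eq:cross}, this shows that there are at most $kt+kt^5+nt^7$ special pairs.

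The \emph{test vectors} of level $i$ are:
\begin{itemize}
\item $\beta_i(y,y)$, for the direction $y$ of each special pair;
\item $\beta_i(u_a,u_a)/|u_a|^2$, for each center with $u_a\ne0$;
\item $t^2\beta_i(\hat u_a,\hat u_b)$, for each pair that is not special.
\end{itemize}
By~\eqref{eq:beta}, \eqref{eq:cross} and the definition of special pairs, the test vectors $g$ of level $i$ satisfy
\[
|\Pi g|\le\sigma_i,\qquad\sum_g|\Pi g|^2\le5nt^7\sigma_i^2 .
\]

\paragraph{The coloring.}
Let $K$ be a large absolute constant. Give each nonzero $\Pi g$ of level $i$ the threshold $\xi_g=K2^{i/8}\sigma_i/|\Pi g|$. For $s,x\ge1$ we have $e^{-sx}\le e^{-s}/x$. Taking $x=\sigma_i^2/|\Pi g|^2$ and summing over all levels,
\[
\sum_g\exp(-c_1\xi_g^2)\le\sum_{i\ge0}5n\,2^{7(i+1)}\exp(-c_1K^22^{i/4})\le\eta n .
\]

Apply Lemma~\ref{lem:lm} in $\R^J$ to these vectors $\lceil\eta n\rceil$ times in succession. Each time, add constraints with threshold zero that force the coloring to lie in $\mathcal L$ and to be orthogonal to the earlier colorings. The sum in the hypothesis of that lemma is at most $8\eta n\le c_1|J|$.

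We obtain $\lceil\eta n\rceil$ mutually orthogonal colorings in $\mathcal L$, each with at least $n/4$ entries in $\{-1,1\}$. After changing signs where needed, each has at least $n/8$ entries equal to $-1$. Let $\chi$ be one of them, chosen uniformly at random. Then (ii) holds, and every test vector $g$ of level $i$ satisfies
\[
|\ip{\chi}{g}|\le\kappa_i:=K2^{i/8}\sigma_i .
\]

\paragraph{Statement (i).}
If a pair is special at level $i$, then $|\ip{\chi}{\beta_i(y,y)}|\le\kappa_i$. If it is not special, then $\lambda_a\lambda_b\le t^2d_{ab}^2$. So $|\ip{u_a}{u_b}|\le d_{ab}^2$, and
\[
|u_a|^2+|u_b|^2=|u_a-u_b|^2+2\ip{u_a}{u_b}\le3d_{ab}^2 .
\]
Expanding $\beta_i(y,y)=\beta_i(u_a-u_b,u_a-u_b)/d_{ab}^2$ now gives
\[
|\ip{\chi}{\beta_i(y,y)}|\le\kappa_i\,\frac{|u_a|^2+|u_b|^2+2\lambda_a\lambda_b/t^2}{d_{ab}^2}\le5\kappa_i .
\]
Since $\sum_i\kappa_i\le C\nu$, statement (i) follows.

\paragraph{Statements (iii) and (iv).}
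The rows of $QB$ lie in $V$. So $QB=YU\T$ for a matrix $Y$ with $\|Y\|=\|QB\|$. For any $\psi\in\mathcal L$, let $\mathcal G_{11},\mathcal G_{12},\mathcal G_{22}$ be the blocks of $\mathcal G(\psi)$. Expanding $A=B+R$ and using (ii),
\begin{equation}\label{eq:expand}
\ip{\psi}{f(X)}=\tr(Y\mathcal G_{11}Y\T)+\frac{2\|R\|}{\sqrt k}\tr(Y\mathcal G_{12})-\frac{\|R\|^2}{k}\tr(XX\T\mathcal G_{22}).
\end{equation}
Since $\|XX\T\|=\sqrt k$, the bound~\eqref{eq:op} shows that the last two terms have total absolute value at most
\[
C\nu|\psi|\,k^{-1/2}\,\|R\|\,(\|QB\|+\|R\|).
\]
For $\psi=\chi$ we have $\nu|\chi|k^{-1/2}\le\sqrt\nu$. The first term of~\eqref{eq:expand} then equals $\sum_j\chi_j|QB^{(j)}|^2$. Identity~\eqref{eq:pairs} is linear in the weights, so (i) bounds this term by $C\nu\|QB\|^2$ in absolute value. This proves (iii).

For general $\psi\in\mathcal L$, the bound~\eqref{eq:op} shows that the first term has absolute value at most $C\nu|\psi|\,\|QB\|^2$. Therefore $|\Pi f(X)|\le C\nu(\|QB\|+\|R\|)^2$. The possible values of $\chi$ are orthogonal vectors in $\mathcal L$ of squared norm at most $n$. By Bessel's inequality,
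\[
\E\ip{\chi}{f(X)}^2\le\frac{n}{\lceil\eta n\rceil}\,|\Pi f(X)|^2\le\frac{|\Pi f(X)|^2}{\eta}.
\]
This proves (iv). \qed

\end{document}
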